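\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathtools,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sfac}{sf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A converse to the Aharonov--Bohm trace formula]{The wave trace of the Aharonov--Bohm Hamiltonian and the determination of the solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the wave trace formula for the Aharonov--Bohm Hamiltonian on $\RR^2$ with finitely many solenoids, no three collinear. The singularities of the trace always determine the number of solenoids and their mutual distances, and they leave only finitely many possibilities for the positions and fluxes. Under either of two explicit conditions there is just one. We also put the trace formula in exact form, and show that every length is singular for almost all configurations, but not for all.
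\end{abstract}

\maketitle

\section{Introduction}

We consider the wave trace of the Aharonov--Bohm Hamiltonian \cite{AB59}
\[
P=\Big(\frac1i\nabla-\vec A\Big)^2,\qquad \vec A=-\sum_{j=1}^n\alpha_j\nabla\phi_j,\qquad \phi_j(x)=\arg(x-s_j),
\]
on $X=\RR^2\setminus S$, with its Friedrichs domain. Here $S=\{s_1,\dots,s_n\}$ is a set of $n\ge2$ solenoids with fluxes $\alpha_j\in(0,1)$. We keep the hypothesis of Yang \cite{Y22} that \emph{no three solenoids are collinear}, and call such a pair $(S,\aalpha)$ a \emph{configuration}. Let
\[
u(t)=\Tr\big[2\cos t\sqrt P-2\cos t\sqrt{-\Delta}\,\big]
\]
be the regularized trace. The main theorem of \cite{Y22} places its singularities at the lengths of the closed polygonal trajectories with vertices in $S$, and gives the leading term contributed by each trajectory. At a given time, however, one sees only the sum over all trajectories of that length. Our main result shows that these sums still carry the geometry.

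Two configurations are \emph{equivalent} if an isometry of $\RR^2$ maps $s_j$ to $s_j'$ for all $j$, after relabeling, and either $\alpha_j'=\alpha_j$ for all $j$ or $\alpha_j'=1-\alpha_j$ for all $j$. Equivalent configurations have the same trace.

\begin{theorem}\label{thm:inverse}
Let $(S,\aalpha)$ and $(S',\aalpha')$ be configurations whose traces satisfy $u-u'\in\mathcal C^\infty((0,\infty))$. Then:
\begin{enumerate}
\item $n=n'$, and $S$ and $S'$ have the same mutual distances, with multiplicities.
\item For given $(S,\aalpha)$, there are only finitely many possible $(S',\aalpha')$ up to equivalence.
\item The two configurations are equivalent if $(S,\aalpha)$ satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] For some labeling, $|s_1-s_2|$ is the distance of no other pair, $|s_3-s_1|\neq|s_3-s_2|$, and no other solenoid has the same unordered pair of distances to $s_1,s_2$ as $s_3$.
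\item[(B)] The numbers $\sin\pi\alpha_j$ are distinct, and different pairs of solenoids at the same distance have different values of $|\alpha_i-\alpha_j|$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (A) allows arbitrary fluxes. It holds if two of the distances from one solenoid each occur only once in $S$, hence whenever more than $n/2$ of the $\binom n2$ distances occur only once. Condition (B) holds for every $S$ and almost every $\aalpha$. Rational relations among the distances are allowed, and neither condition is imposed on $(S',\aalpha')$.

We expect uniqueness for all configurations, but we have not proved it. When both (A) and (B) fail, as for a regular polygon with equal fluxes, we obtain only (1) and (2). Collinear solenoids are not treated.
\end{remark}

The proof uses the whole singularity at each length. We therefore first replace the leading order formula by an identity. For a closed trajectory $\gamma$ with $m$ corners, write $l_1,\dots,l_m$ for the lengths of its segments, $L_\gamma$ for their sum, $\beta_j$ for the diffraction angle at the $j$-th corner $s_{k_j}$, and $\tau(\gamma)$ for the holonomy. Put $\varepsilon_\gamma=1/r$ if $\gamma$ is the $r$-fold repetition of a primitive trajectory.

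\begin{theorem}\label{thm:trace}
For $t>0$,
\[
u(t)=-\sum_{j=1}^n\alpha_j(1-\alpha_j)+t\sum_\gamma\varepsilon_\gamma\,(t-L_\gamma)_+^{\frac m2-1}\,a_\gamma(t-L_\gamma).
\]
The sum runs over the oriented closed trajectories and is locally finite. Each $a_\gamma$ is real analytic on $[0,\infty)$, is given explicitly by \eqref{eq:agamma}, and satisfies
\[
a_\gamma(0)=\frac{(-1)^m\,\tau(\gamma)}{(2\pi)^{m/2}\,\Gamma(\frac m2)\,(l_1\cdots l_m)^{1/2}}\prod_{j=1}^m\sin(\pi\alpha_{k_j})\frac{e^{-i\beta_j/2}}{\cos(\beta_j/2)}.
\]
\end{theorem}

The leading term is that of \cite[Theorem 1.1]{Y22}, once each diffraction coefficient there is normalized by the factor $-1/2\pi$. The exact formula also decides whether every length is really a singularity.

\begin{theorem}\label{thm:poisson}
\begin{enumerate}
\item For almost every $(S,\aalpha)$, the singular support of $u$ in $(0,\infty)$ is the set of all lengths $L_\gamma$.
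\item Let $n=4$, let $s_4$ lie inside the triangle $s_1s_2s_3$, and let $\alpha_1=\alpha_2=\alpha_3=\alpha$ with $\alpha+2\alpha_4\in\ZZ$; for example, let all four fluxes be $1/3$. For an open dense set of such positions, $u$ is real analytic near the perimeter of the triangle.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:inverse} we must separate trajectories of equal length. We exponentiate the trace formula and collect terms according to the number of times $N_e$ that each oriented segment $e$ is used. By Cauchy's determinant formula, the term with given $N$ has order $\frac12\sum N_e^2$ and an explicit nonzero leading coefficient. We then add $k$ copies of a suitable fixed $M$ to $N$. The coefficients depend on $k$ through factorials, which record how often segments of each length occur, and through exponentials, which record angles. These sequences are linearly independent, so the identity between the two traces splits. Returning to $k=0$ gives finer invariants, and the process can be repeated.

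Wave trace formulas go back to Duistermaat--Guillemin \cite{DG75}. Diffractive versions for conic singularities are due to Hillairet \cite{H05}, Ford--Wunsch \cite{FW17} and Ford--Hassell--Hillairet \cite{FHH}. Eskin--Ralston \cite{ER14} recovered the cosine of one flux from a wave trace, and Yang \cite{Y22} observed that the leading singularity of an isolated trajectory gives a product of sines of fluxes. The later papers \cite{Y23,CDY,YZ26} on several solenoids concern resolvent and dispersive estimates. Cancellations in wave traces were found by Miatello--Rossetti \cite{MR} for forms on flat manifolds, and to any finite order by Koval--Vig \cite{KV24} for convex billiards. Boutin--Kemper \cite{BK04} showed that the list of distances determines a generic point set, but not every one, and O'Hara \cite{OH25} reconstructs finite metric spaces from lengths of cycles under a nondegeneracy condition.

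Several of our tools are known. The expansion of the Green function over polygonal paths is due to \v{S}t'ov\'{\i}\v{c}ek \cite{S89,S91}; we prove the form that we need. Computing a determinant from local coefficients of the Green function is an idea of Sato--Miwa--Jimbo \cite{SMJ}. Matrix integrals and Barnes functions arise in the same way for Painlev\'e tau functions \cite{BGT,BLMST}. Lemma \ref{lem:indep} is a case of the independence of hypergeometric terms \cite{PWZ}, and the iteration is modeled on color refinement of point sets \cite{DKRPB}. To our knowledge the separation argument of Section \ref{sec:sep} and Theorems \ref{thm:inverse} and \ref{thm:poisson} are new.

\section{Preliminaries}

\subsection{The operator and its trace}
We identify $\RR^2$ with $\CC$. On a simply connected open subset of $X$ the function $\chi=\sum\alpha_j\phi_j$ has a smooth branch, and $P=e^{-i\chi}(-\Delta)e^{i\chi}$. Near $s_j$ the other potentials can be removed in the same way. A bounded solution of $(P+\kappa^2)v=0$ near $s_j$ is then a series in $I_{|m+\alpha_j|}(\kappa r)e^{im\phi_j}$, $m\in\ZZ$, and so lies locally in the Friedrichs domain. We use finite propagation speed and the diamagnetic inequality \cite{MOR}
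\begin{equation}\label{eq:dia}
|e^{-sP}(x,y)|\le e^{s\Delta}(x,y).
\end{equation}

For $\varphi\in\mathcal S(\RR)$ put $f(\lambda)=\int2\cos(t\lambda)\varphi(t)\,dt$ and define
\[
\langle u,\varphi\rangle=\int_X\big(f(\sqrt P)(x,x)-f(\sqrt{-\Delta})(x,x)\big)\,dx.
\]
By \eqref{eq:dia} the integrand is bounded by $C\sup(1+\lambda^2)^2|f(\lambda)|$. It depends only on the values of $\varphi$ in $|t|\ge d(x)\coloneqq\operatorname{dist}(x,S)$, so it decays rapidly. Thus $u$ is an even tempered distribution.

In \cite{Y22} a one-solenoid operator is subtracted instead of $-\Delta$. This changes $u$ by a constant, since our proof of Theorem \ref{thm:trace} also covers $n=1$. Modulo smooth functions, the half-wave trace of \cite{Y22} is the positive frequency part of $u$, and $u$ is twice its real part.

\subsection{Polygonal trajectories and flows}
A \emph{path} $p$ consists of $m\ge1$ consecutive segments, of lengths $l_1,\dots,l_m>0$, whose intermediate vertices $s_{k_1},\dots,s_{k_{m-1}}$ are solenoids. Endpoints outside $S$ are taken in general position. The angle $\beta_j\in(-\pi,\pi)$ at $s_{k_j}$ is measured from the ray towards the preceding vertex to the ray towards the next. The holonomy is
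\[
\tau(p)=\exp\Big(-i\sum_k\alpha_k\Theta_k(p)\Big),
\]
where $\Theta_k(p)$ is the net change of $\phi_k$ along the segments that do not have $s_k$ as an endpoint. For a single segment from $y$ to $x$ we write $\tau(y,x)$.

A \emph{closed trajectory} $\gamma$ is a path from a solenoid to itself, with the base point forgotten. It has $m\ge2$ corners. The number $\Theta_k(\gamma)/2\pi$ is the fractional winding number of \cite{Y22}.

Define the diffraction kernel
\[
D_\alpha(\theta,\beta)=-\frac{\sin\pi\alpha}{\pi}\,\frac{e^{\alpha\theta}}{1+e^{\theta+i\beta}}
=-\frac{\sin\pi\alpha}{2\pi}\,\frac{e^{-i\beta/2}\,e^{(\alpha-\frac12)\theta}}{\cosh\frac{\theta+i\beta}2}.
\]
For $|\beta|<\pi$ it is holomorphic and exponentially decaying in a strip around $\theta\in\RR$. Attach a real variable $\theta_j$ to the $j$-th segment, and put $\xi_j=e^{\theta_j}v_j$, where $v_j\in\CC$ is its unit direction. Then
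\begin{equation}\label{eq:cauchy}
D_\alpha(\theta_{j+1}-\theta_j,\beta_j)=\frac{\sin\pi\alpha}{\pi}\,e^{\alpha(\theta_{j+1}-\theta_j)}\frac{\xi_j}{\xi_{j+1}-\xi_j}.
\end{equation}
With $\theta_{m+1}=\theta_1$ in the closed case, set
\[
\ell(\theta)=\sum_{j=1}^m l_j\cosh\theta_j,\qquad
\Omega^\circ_p=\tau(p)\prod_{j=1}^{m-1}D_{\alpha_{k_j}}(\theta_{j+1}-\theta_j,\beta_j),
\]
\[
\Omega_\gamma=\tau(\gamma)\prod_{j=1}^{m}D_{\alpha_{k_j}}(\theta_{j+1}-\theta_j,\beta_j),\qquad
J_\gamma(\kappa)=\int_{\RR^m}e^{-\kappa\ell(\theta)}\Omega_\gamma(\theta)\,d\theta .
\]
Only finitely many angles occur in closed trajectories. Hence $\int e^{-\kappa\ell}|\Omega_\gamma|\,d\theta\le C^me^{-\kappa L_\gamma}$ for $\kappa\ge1$, and the sum of these integrals over $\gamma$ converges for large $\kappa$.

A \emph{flow} is an integer-valued function $N$ on the oriented segments $e$ between solenoids, with equal inflow and outflow at each solenoid. We write $|N|^2=\sum_eN_e^2$ and $l\cdot N=\sum_el_eN_e$. A flow is \emph{symmetric} if $N_e=N_{\bar e}$, where $\bar e$ is the reverse of $e$. Every integer-valued function on unoriented segments is a symmetric flow, and every closed trajectory defines a flow $N(\gamma)\ge0$.

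\section{The resolvent under single and multiple diffractions}

We begin with the classical diffraction of a plane wave by one solenoid.

\begin{lemma}\label{lem:plane}
Let $r,\kappa>0$, $|\beta|<\pi$, $\theta'\in\RR$ and
\[
\Psi_\alpha(r,\beta,\theta')=\sum_{m\in\ZZ}I_{|m+\alpha|}(\kappa r)\,e^{-(m+\alpha)\theta'}e^{im\beta}.
\]
Then $|\Psi_\alpha|\le2e^{|\theta'|+\kappa r\cosh\theta'}$, and
\[
e^{-i\alpha\beta}e^{\kappa r\cosh(\theta'-i\beta)}+\int_\RR e^{-\kappa r\cosh\theta}D_\alpha(\theta-\theta',\beta)\,d\theta=\Psi_\alpha(r,\beta,\theta').
\]
\end{lemma}

\begin{proof}
The bound follows from the generating function of the $I_m$ and the monotonicity of $I_\mu$ in $\mu\geq0$. Let $m\ge0$ and $\mu=m+\alpha$. Expanding $D_\alpha$ in a geometric series, we find that the $m$-th Fourier coefficient of the left side is
\[
\frac1{2\pi}\int_{-\pi}^\pi e^{\kappa r\cosh(\theta'-i\beta)-i\mu\beta}\,d\beta-\frac{\sin\pi\mu}{\pi}\int_{-\infty}^{\theta'}e^{-\kappa r\cosh\theta+\mu(\theta-\theta')}\,d\theta.
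\]
This equals $e^{-\mu\theta'}I_\mu(\kappa r)$, by Schl\"afli's formula
\[
I_\mu(x)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{x\cosh t-\mu t}\,dt
\]
with the vertical part of the contour on $\re t=-\theta'$. The case $m<0$ follows by changing the signs of $\theta,\theta',\beta$ and replacing $\alpha$ by $1-\alpha$.
\end{proof}

\begin{proposition}\label{prop:green}
There is $\kappa_0$ such that, for $\kappa\ge\kappa_0$ and $x,y$ in general position, the kernel of $(P+\kappa^2)^{-1}$ is
\begin{equation}\label{eq:green}
G(x,y)=\frac1{4\pi}\sum_{p:\,y\to x}\int_{\RR^m}e^{-\kappa\ell(\theta)}\,\Omega_p^\circ(\theta)\,d\theta.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$ off the lines through two solenoids. Let $e$ be an oriented segment from $s'\in S\cup\{y\}$ to $s\in S$. Let $g_e(\theta_m)$ be the sum of the terms in \eqref{eq:green} over the paths from $y$ to $s$ with last segment $e$, where the last variable is not integrated. Adding a segment multiplies the $L^1$ norm of a term by at most $Ce^{-\kappa\min l}$, and $C$ is independent of $y$ except at the first diffraction. So the series converges for $\kappa\ge\kappa_0$, with $\kappa_0$ independent of $y$. Moreover $g_e(\theta)$ is $e^{-\kappa l_e\cosh\theta}$ times a bounded holomorphic function in a strip $|\im\theta|<\eta<\pi/2$.

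The right side of \eqref{eq:green} is the finite sum $\frac1{2\pi}\tau(y,x)K_0(\kappa|x-y|)+\sum_eW_e(x)$, where
\[
W_e(x)=\tau(s,x)\iint e^{-\kappa r\cosh\theta}D_\alpha(\theta-\theta',\beta)\,g_e(\theta')\,d\theta'd\theta .
\]
Here $\alpha$ is the flux at $s$, and $(r,\beta)$ are polar coordinates at $s$, with $\beta=0$ towards $s'$. Write
\[
W_e=\tau(s,x)e^{-i\alpha\beta}\int_{\im\omega=\beta}e^{-\kappa r\cosh(\omega-i\beta)}h(\omega)\,d\omega,\qquad
h(\omega)=\int D_\alpha(\omega-\theta',0)\,g_e(\theta')\,d\theta'.
\]
Moving the $\theta'$ contour continues $h$ holomorphically to $|\im\omega|<\pi+\eta$, with exponential decay on closed substrips. The $\omega$ contour may be kept fixed while $\beta$ varies slightly. So the $\omega$ integral is $O(e^{-\kappa r})$ for $|\beta|\le\pi$, and it is an analytic solution of $(-\Delta+\kappa^2)v=0$ for $|\beta|<\pi+\eta$.

It follows that each term solves $(P+\kappa^2)v=0$ away from $y$ and from the rays $R_e$ that prolong the segments $e$ beyond their ends. Each term also continues analytically across these rays from either side.

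The terms that jump across $R_e$ are $W_e$ and the terms whose last segment starts at $s'$. Call the sum of the latter $V$; it jumps only through the factor $\tau(s',x)$. For $x$ near $s$, fix the contour in $V$ at the direction of $e$. This gives
\begin{equation}\label{eq:incoming}
V(x)=\tau(s,x)\,e^{-i\alpha\beta}\int e^{\kappa r\cosh(\theta'-i\beta)}g_e(\theta')\,d\theta',\qquad|\beta|<\pi .
\end{equation}
By Lemma \ref{lem:plane},
\begin{equation}\label{eq:local}
V+W_e=\tau(s,x)\int\Psi_\alpha(r,\beta,\theta')\,g_e(\theta')\,d\theta'
\end{equation}
near $s$, and this is smooth across $R_e$. The two continuations of $V+W_e$ therefore agree near $s$, and by analyticity along all of $R_e$.

Thus the right side of \eqref{eq:green} solves the equation on $X\setminus\{y\}$. It has the singularity of the fundamental solution at $y$, is bounded near $S$, and decays exponentially. Its difference with $G(\cdot,y)$ lies in the kernel of $P+\kappa^2$, and so vanishes.
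\end{proof}

\section{The exact trace of the wave propagator}

\subsection{Integration over the diagonal}
Near the diagonal of $X$ put
\[
H(x,y)=e^{i\chi(x)}G(x,y)e^{-i\chi(y)}-\frac1{2\pi}K_0(\kappa|x-y|),\qquad \rho(x)=H(x,x).
\]
The function $H$ does not depend on the branch of $\chi$. It is smooth and solves $(-\Delta+\kappa^2)H=0$ in each variable. By \eqref{eq:dia} and the maximum principle, $|H(x,y)|\le\pi^{-1}K_0(\kappa d(y))$ for $|x-y|<d(y)$. So $\rho$ is integrable, and all derivatives of $H$ on the diagonal decay exponentially at infinity.

\begin{proposition}\label{prop:diag}
For large $\kappa$,
\[
\int_X\rho\,dx=-\frac1{2\kappa^2}\sum_j\alpha_j(1-\alpha_j)-\frac1{2\kappa}\sum_\gamma\varepsilon_\gamma\,\partial_\kappa J_\gamma(\kappa).
\]
\end{proposition}

\begin{proof}
Let $\partial_x,\partial_y$ be the holomorphic derivatives in $x,y\in\CC$, and put $T=\partial_x\partial_yH|_{y=x}$. The equations for $H$ give
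\begin{equation}\label{eq:cons}
\partial_{\bar x}T=\frac{\kappa^2}4\,\partial_x\rho .
\end{equation}
Let $H_j,\rho_j,T_j$ be the same objects for the single solenoid $s_j$. From \eqref{eq:green},
\begin{align*}
\int\rho_j\,dx&=\frac1{2\kappa^2}\iint\frac{D_{\alpha_j}(\theta-\theta',0)}{(\cosh\theta+\cosh\theta')^2}\,d\theta\,d\theta'\\
&=-\frac{\sin\pi\alpha_j}{8\pi\kappa^2}\int\frac{e^{(\alpha_j-\frac12)\theta}}{\cosh^3(\theta/2)}\,d\theta=-\frac{\alpha_j(1-\alpha_j)}{2\kappa^2}.
\end{align*}

Fix $j$, write $\alpha=\alpha_j$, and let $x=s_j+re^{i\phi}$, $y=s_j+r'e^{i\phi'}$ with $r,r'$ small. The paths $(y,x)$ and $(y,s_j,x)$ account for $H_j$. Every other path arises in exactly one way from a path $p$ from $s_j$ to $s_j$: the initial point is replaced by $y$ or by $(y,s_j)$, and the final point by $x$ or by $(s_j,x)$. Apply \eqref{eq:incoming} and \eqref{eq:local} at both ends, reversing the signs of the $\theta$ variables at the initial end. The four terms combine, and
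\[
H-H_j=\frac{e^{i\alpha(\phi-\phi')}}{4\pi}\sum_p\int\Psi_\alpha(r,\phi-\phi_{\rm in},\theta_m)\,\Psi_\alpha(r',\phi_{\rm out}-\phi',-\theta_1)\,e^{-\kappa\ell}\,\Omega_p^\circ\,d\theta .
\]
Here $\phi_{\rm in}$ and $\phi_{\rm out}$ are the polar angles at $s_j$ of the last and first segments of $p$. The resulting double Bessel series converges absolutely for small $r,r'$, and can be differentiated term by term.

In particular $\rho-\rho_j$ is bounded near $s_j$. The only term of $H-H_j$ with an unbounded contribution to $T-T_j$ is the multiple of $(x-s_j)^\alpha(y-s_j)^{1-\alpha}$. It comes from the index $0$ in the first $\Psi_\alpha$ and the index $-1$ in the second. Since $\alpha(1-\alpha)/\big(\Gamma(1+\alpha)\Gamma(2-\alpha)\big)=\pi^{-1}\sin\pi\alpha$, we get $T-T_j=c_j/(x-s_j)+O(1)$ with
\[
c_j=\frac{\kappa}{8\pi}\sum_p\int\frac{\sin\pi\alpha}{\pi}\,\frac{e^{\alpha(\theta_1-\theta_m)}}{\xi_1}\,e^{-\kappa\ell}\,\Omega_p^\circ\,d\theta
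=\frac{\kappa}{8\pi}\sum_p\int\Big(\frac1{\xi_m}-\frac1{\xi_1}\Big)e^{-\kappa\ell}\,\Omega_p\,d\theta .
\]
The second equality is \eqref{eq:cauchy}, and $\Omega_p$ is the amplitude of the closed trajectory defined by $p$.

Multiply by $s_j$ and sum over $j$, that is, over all base points. The $i$-th segment contributes $l_iv_i/\xi_i=l_ie^{-\theta_i}$, so
\[
\sum_js_jc_j=\frac\kappa{8\pi}\sum_\gamma\varepsilon_\gamma\int\Big(\sum_il_ie^{-\theta_i}\Big)e^{-\kappa\ell}\,\Omega_\gamma\,d\theta=-\frac\kappa{8\pi}\sum_\gamma\varepsilon_\gamma\,\partial_\kappa J_\gamma .
\]
In the last step we used $\int(\sum l_i\sinh\theta_i)e^{-\kappa\ell}\Omega_\gamma\,d\theta=0$, which holds because $\Omega_\gamma$ is invariant under a common translation of the $\theta_i$.

Finally, $T-\sum T_j$ and $\rho-\sum\rho_j$ also satisfy \eqref{eq:cons}. Multiply that equation by $x$ and integrate outside small discs around the solenoids. Stokes' theorem gives $\pi\sum s_jc_j=\frac{\kappa^2}4\int(\rho-\sum\rho_j)\,dx$, and the proposition follows.
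\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}
Define
\begin{equation}\label{eq:agamma}
f_\gamma(t)=(t-L_\gamma)_+^{\frac m2-1}a_\gamma(t-L_\gamma)=\int_{\RR^m}\delta\big(t-\ell(\theta)\big)\,\Omega_\gamma(\theta)\,d\theta .
\end{equation}
In the variables $y_j=\sqrt{2l_j}\sinh(\theta_j/2)$ we have $\ell=L_\gamma+|y|^2$. Polar coordinates in $y$ show that $a_\gamma$ is real analytic on $[0,\infty)$, and that
\[
a_\gamma(0)=(2\pi)^{m/2}\,\Gamma(m/2)^{-1}(l_1\cdots l_m)^{-1/2}\,\Omega_\gamma(0),
\]
which is the stated value. The Laplace transform of $f_\gamma$ is $J_\gamma$.

Let $\tilde u$ be the even extension of the right side of the formula in Theorem \ref{thm:trace}. It is a measure of at most exponential growth. Put $\varphi_s(t)=\frac12(4\pi s)^{-1/2}e^{-t^2/4s}$, so that
\[
\langle u,\varphi_s\rangle=\int_X\Big(e^{-sP}(x,x)-\frac1{4\pi s}\Big)dx .
\]
The integrand is nonpositive by \eqref{eq:dia}. Tonelli's theorem and Proposition \ref{prop:diag} give, for large $\kappa$,
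\[
\int_0^\infty e^{-\kappa^2s}\langle u,\varphi_s\rangle\,ds=\int_X\rho\,dx=\frac1{2\kappa}\int_0^\infty e^{-\kappa t}\tilde u(t)\,dt=\int_0^\infty e^{-\kappa^2s}\langle\tilde u,\varphi_s\rangle\,ds .
\]
Hence the even distribution $u-\tilde u$ annihilates every centered Gaussian. Differentiating in $s$ shows that all moments of $e^{-t^2}(u-\tilde u)$ vanish. Its Fourier transform is entire, so $u=\tilde u$. \qed

\subsection{Proof of Theorem \ref{thm:poisson}}
The distances $|s_i-s_j|$ are analytic functions on the connected manifold of $n$-tuples of distinct points. They are linearly independent, because only one of them fails to be smooth at a generic point of $\{s_i=s_j\}$. So for almost every $S$, trajectories of equal length use each unoriented segment equally often.

(1) Fix these multiplicities. Up to a nonzero factor, the leading coefficient of the singularity is
\begin{equation}\label{eq:lead}
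\sum_Ne^{-i\sum_k\alpha_k\Theta_k(N)}F_N,\qquad F_N=\sum_{N(\gamma)=N}\varepsilon_\gamma\prod_j\frac{e^{-i\beta_j/2}}{\cos(\beta_j/2)},
\end{equation}
where $N$ runs over the flows of the trajectories concerned. Each factor equals $2/(1+e^{i\beta_j})$, so $F_N$ is a quotient of analytic functions of $S$.

Suppose $S$ is in convex position. Then each $\beta_j$ is a difference of polar angles measured inside the interior angle at that vertex, so $\sum\beta_j$ depends only on $N$. All terms of $F_N$ have the same argument, and $F_N\neq0$. Hence $F_N\ne0$ for almost every $S$.

Let $\delta\ne0$ be the difference of two flows in \eqref{eq:lead}. Then $\delta_{jk}=-\delta_{kj}$, and conservation of flow gives
\[
\Theta_k(\delta)\equiv2\sum_j\delta_{jk}\arg(s_j-s_k)\pmod{2\pi}.
\]
For some $k$ the right side is nonconstant, so it is nonzero for almost every $S$. For such $S$ the exponentials in \eqref{eq:lead} are distinct, and \eqref{eq:lead} is a nonzero analytic function of $\aalpha$. There are countably many choices of multiplicities, so (1) follows.

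(2) Let $\gamma$ traverse the triangle counterclockwise. Each $\beta_j$ is minus an interior angle, so $\sum\beta_j=-\pi$ and $\tau(\gamma)=e^{-i\pi\alpha-2\pi i\alpha_4}$. Therefore
\[
\Omega_\gamma=i\,e^{-i\pi(\alpha+2\alpha_4)}\Big(-\frac{\sin\pi\alpha}{2\pi}\Big)^3\prod_{j=1}^3\frac1{\cosh\frac12(\theta_{j+1}-\theta_j+i\beta_j)} .
\]
Reversing $\gamma$ conjugates the constant in front and leaves the product unchanged. The sum of the two contributions thus has the factor $\sin\pi(\alpha+2\alpha_4)=0$, and vanishes identically. On an open dense set of positions no other trajectory has the same length. There Theorem \ref{thm:trace} shows that $u$ is analytic near $L_\gamma$. \qed

\section{Resummation of the trace over flows}

For oriented segments $e,e'$ define
\[
\mathcal K(e,\theta;e',\theta')=\tau(e)\,e^{-\kappa l_e\cosh\theta}D_{\alpha_k}(\theta-\theta',\beta)
\]
if $e'$ ends and $e$ starts at $s_k$, with diffraction angle $\beta$. Set $\mathcal K=0$ otherwise. Given integers $N_e\ge0$, take a list $(e_i)$ in which each $e$ occurs $N_e$ times, and put
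\[
C_N(\kappa)=\prod_e\frac{(-1)^{N_e}}{N_e!}\int\det\big[\mathcal K(e_i,\theta_i;e_j,\theta_j)\big]_{i,j}\,d\theta .
\]
This vanishes unless $N$ is a flow. Decomposing permutations into cycles gives Fredholm's identity of formal power series in variables $z_e$:
\begin{equation}\label{eq:fred}
\sum_{N\ge0}z^NC_N=\exp\Big(-\sum_\gamma\varepsilon_\gamma\,z^{N(\gamma)}J_\gamma\Big).
\end{equation}

\begin{lemma}\label{lem:length}
If $u-u'\in\mathcal C^\infty((0,\infty))$, then $\sum_{l\cdot N=L}C_N=\sum_{l'\cdot N=L}C'_N$ for every $L$.
\end{lemma}

\begin{proof}
Let $F_L=\sum_{L_\gamma=L}\varepsilon_\gamma f_\gamma$. By Theorem \ref{thm:trace}, $F_L-F_L'$ is smooth near $L$. It vanishes for $t<L$ and is an analytic function of $\sqrt{t-L}$ for $t\ge L$, so it vanishes identically. Take Laplace transforms, and collect the terms of total length $L$ in \eqref{eq:fred}.
\end{proof}

For two distinct unoriented segments $e,f$ with a common endpoint, let $\angle(e,f)\in(0,\pi)$ be the angle there, and put
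\[
\Lambda(e,f)=\log\tan\tfrac12\angle(e,f).
\]
Put $\Lambda(e,f)=0$ if $e=f$ or if they have no common endpoint. Write $\sfac(x)=\prod_{j=0}^{x-1}j!$ for integers $x\ge0$.

\begin{proposition}\label{prop:gauss}
There are polynomials $q$ and $Q_0=1,Q_1,Q_2,\dots$ in the variables $N_e$, with $\deg q\le2$ and $q(0)=0$, such that for every flow $N\ge0$, as $\kappa\to\infty$,
\[
e^{\kappa\,l\cdot N}C_N(\kappa)\sim\widehat C_N\coloneqq e^{q(N)}\prod_e\sfac(N_e)\sum_{p\ge0}Q_p(N)\,\kappa^{-\frac12|N|^2-p}.
\]
The modulus $|e^{q(N)}|$ depends on the fluxes only through a factor $\sin\pi\alpha_k$ for each unit of flow leaving $s_k$. If $M$ is symmetric, the bilinear form $b(M,\delta)=q(M+\delta)-q(M)-q(\delta)$ satisfies
\begin{equation}\label{eq:bil}
\re b(M,\delta)=\sum_e\delta_e\Big(\sum_f\Lambda(e,f)M_f-M_e\log(4l_e)\Big),
\end{equation}
where $e$ runs over oriented and $f$ over unoriented segments.
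\end{proposition}

\begin{proof}
Fix an order of the oriented segments. Sort the rows of the determinant by the initial solenoid and the columns by the final solenoid. This permutes blocks of sizes $N_e$, so it gives a sign $(-1)^{\sum N_eN_{e'}}$, summed over a fixed set of pairs. The matrix becomes block diagonal. By \eqref{eq:cauchy}, each block is a Cauchy matrix up to row and column factors, and
\[
\det\Big[\frac1{x_i-y_j}\Big]=\frac{\prod_{i<j}(x_i-x_j)(y_j-y_i)}{\prod_{i,j}(x_i-y_j)}.
\]

The integrand is therefore a product of one-variable and two-variable factors. A variable on the segment $e$ from $s_k$ to $s_{k'}$ contributes
\[
\pi^{-1}\sin(\pi\alpha_k)\,\tau(e)\,\xi\,e^{(\alpha_k-\alpha_{k'})\theta-\kappa l_e\cosh\theta}.
\]
Two variables on the same oriented segment contribute $-(\xi-\xi')^2$. Two variables on different oriented segments contribute one factor at each common solenoid. It is $\pm(\xi-\xi')$ if both segments leave or both enter, and $\pm(\xi-\xi')^{-1}$ otherwise. The sign depends only on the two segments. These last factors are finite and nonzero at $\theta=0$, because no three solenoids are collinear.

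Near $\theta=0$ the integrand thus has the form
\[
e^{q_0(N)}\prod_{\substack{i<j\\e_i=e_j}}(\theta_i-\theta_j)^2\;\exp\Big(\sum_i\varphi_{e_i}(\theta_i)+\sum_{i,j}\psi_{e_ie_j}(\theta_i,\theta_j)-\kappa\sum_il_{e_i}\cosh\theta_i\Big).
\]
Here $q_0$ is a polynomial of degree at most two. The functions $\varphi_e,\psi_{ee'}$ are analytic, vanish at the origin and do not depend on $N$. Apply Laplace's method, using the Gaussian integral \cite{Mehta}
\[
\frac1{x!}\int_{\RR^x}\prod_{i<j}(\theta_i-\theta_j)^2\,e^{-\frac a2\sum\theta_i^2}\,d\theta=(2\pi)^{x/2}\,a^{-x^2/2}\,\sfac(x)
\]
with $x=N_e$ and $a=\kappa l_e$. This gives the leading term. The Taylor coefficients of the remaining factor are polynomials in the $N_e$ and the power sums $\sum_{e_i=e}\theta_i^j$. Their expectations are moments of traces of independent Gaussian Hermitian matrices of sizes $N_e$. By Wick's formula these are polynomials in $N_e\ge0$. Odd moments vanish, so only integer powers $\kappa^{-p}$ appear.

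It remains to check \eqref{eq:bil}. Let $f$ share an endpoint with $e$, and let $v,v'$ be the unit vectors from that point along $e$ and $f$. The two orientations of $f$ together contribute
\[
\log|v-v'|-\log|v+v'|=\Lambda(e,f),
\]
for either orientation of $e$. The pair $e,\bar e$ contributes $4^{-N_eN_{\bar e}}$, and the Gaussian integral contributes $l_e^{-N_e^2/2}$. These give the last term.
\end{proof}

\section{Separation of trajectories of equal length}\label{sec:sep}

From now on $(S,\aalpha)$ and $(S',\aalpha')$ are as in Theorem \ref{thm:inverse}.

\begin{definition}
A \emph{weight} is a map $W$ from the disjoint union of the sets of unoriented segments of $S$ and $S'$ to some $\RR^d$, whose first component is the length. Its level sets are called \emph{colors}. For a flow put $W(N)=\sum_eN_eW(e)$. We call $W$ \emph{audible} if, for every $g\in\RR^d$,
\begin{equation}\label{eq:aud}
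\sum_{N\ge0,\ W(N)=g}\widehat C_N=\sum_{N'\ge0,\ W(N')=g}\widehat C'_{N'} .
\end{equation}
\end{definition}

These sums are finite. The length is audible by Lemma \ref{lem:length}. Deleting components other than the first preserves audibility. For the segment $e=s_is_j$, put $\sigma_e=\sin\pi\alpha_i\sin\pi\alpha_j$ and $\nu_e=|\alpha_i-\alpha_j|$.

\begin{proposition}\label{prop:refine}
Let $W$ be audible, and let $c$ be a color.
\begin{enumerate}
\item The color $c$ contains as many segments of $S$ as of $S'$.
\item The weight remains audible if we append the indicator functions of all colors and the function $e\mapsto\sum_{f\in c}\Lambda(e,f)$. Here $f$ runs over the segments in the same configuration as $e$.
\item The measure $\sum_{e\in c}\sigma_e\,\delta_{\nu_e^2}$ is the same for both configurations.
\end{enumerate}
\end{proposition}

The proof needs two lemmas.

\begin{lemma}\label{lem:indep}
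Let $z$ range over $\CC\setminus\{0\}$ and $\mathbf m=(m_h)_{h\ge1}$ over the finitely supported integer sequences. The sequences $t_{z,\mathbf m}(k)=z^k\prod_h((hk)!)^{m_h}$, for large $k$, are linearly independent over $\CC(k)$.
\end{lemma}

\begin{proof}
The ratio
\[
\frac{t_{z,\mathbf m}(k+1)}{t_{z,\mathbf m}(k)}=z\prod_h\prod_{j=1}^h(hk+j)^{m_h}
\]
is rational. So a shortest linear relation is proportional to its own shift, and the quotient of two of its terms is constant. Some $t_{z,\mathbf m}$ with $(z,\mathbf m)\neq(1,0)$ is then a rational function. The displayed ratio must tend to $1$ and have as many zeros as poles in each class modulo $\ZZ$. If $h$ is the largest index with $m_h\ne0$, the class of $-1/h$ violates this. Hence $\mathbf m=0$ and $z=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $W$ be audible. Let $\psi$ be a $\QQ$-linear functional on the rational span of its values, such that $\psi\circ W$ takes values in $\ZZ_{\ge0}$. Let $M,M'$ be the symmetric flows defined by $\psi\circ W$ on $S,S'$, and suppose $W(M)=W(M')$.

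Then, for each $h\geq1$, the set $\{\psi\circ W=h\}$ has equally many segments in $S$ and $S'$. Moreover $W$ remains audible if we append the indicators of these sets and the function in parentheses in \eqref{eq:bil}.
\end{lemma}

\begin{proof}
Apply \eqref{eq:aud} at $kW(M)+g$, for $k\in\ZZ_{\ge0}$. The flows on $S$ that occur are $N=kM+\delta$ with $W(\delta)=g$. Since $M\cdot\delta=\psi(g)$,
\[
|N|^2=k^2|M|^2+2k\psi(g)+|\delta|^2 .
\]
The first two terms are the same for $S'$, because $|M|^2=\psi(W(M))$. We cancel the corresponding power of $\kappa$.

For integers $x\ge0$ and $d$ we have $\sfac(x+d)=\sfac(x)\,(x!)^dR_d(x)$, where
\[
R_d(x)=\prod_{j=0}^{d-1}\frac{(x+j)!}{x!}\quad(d\ge0),\qquad R_d(x)=\prod_{j=1}^{|d|}x(x-1)\cdots(x-j+1)\quad(d<0).
\]
Each $R_d$ is a polynomial, and $R_d(x)=0$ when $x+d<0$. So we may sum over all flows $\delta$ with $W(\delta)=g$, with no sign condition. By Proposition \ref{prop:gauss}, the coefficient of $\kappa^{-j/2}$ on the left of \eqref{eq:aud} is now
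\begin{equation}\label{eq:coef}
A_k\sum_{\delta}e^{k\,b(M,\delta)}\prod_e\big((kM_e)!\big)^{\delta_e}\;Y_{\delta,j}(k),\qquad A_k=e^{q(kM)}\prod_e\sfac(kM_e).
\end{equation}
The sum is over the finitely many $\delta$ for which $p=(j-|\delta|^2)/2$ is a nonnegative integer, and
\[
Y_{\delta,j}(k)=e^{q(\delta)}\,Q_p(kM+\delta)\prod_eR_{\delta_e}(kM_e)
\]
is a polynomial in $k$. Its value at $k=0$ is the coefficient of $\kappa^{-j/2}$ in $\widehat C_\delta$ if $\delta\ge0$, and is zero otherwise.

Taking $g=0$ and $j=0$ gives $A_k=A_k'\ne0$ for all $k$. The ratio $A_{k+1}/A_k$ is the product of a nonzero polynomial, an exponential and $\prod_e((kM_e)!)^{M_e}$. Lemma \ref{lem:indep} therefore gives the first assertion.

Now divide \eqref{eq:coef} by $A_k$. By Lemma \ref{lem:indep}, the sum of the polynomials $Y_{\delta,j}$ over the $\delta$ with prescribed values of
\[
z=e^{b(M,\delta)}\qquad\text{and}\qquad m_h=\sum_{M_e=h}\delta_e\quad(h\ge1)
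\]
is the same for both configurations. Set $k=0$ and add over all $z$ of a given modulus. By \eqref{eq:bil}, the result is \eqref{eq:aud} for the enlarged weight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:refine}]
Choose $\psi$ so that $\psi\circ W$ takes distinct positive integer values on distinct colors. To do so, approximate the first coordinate by a generic rational-valued $\QQ$-linear functional and clear denominators.

We claim that $W(M)=W(M')$. Any flow on $S$ with $W(N)=W(M)$ satisfies $|N|^2=|M|^2+|N-M|^2$. So the left side of \eqref{eq:aud} at $g=W(M)$ has a nonzero term of order $\kappa^{-|M|^2/2}$. Hence there is a flow $N'$ on $S'$ with $W(N')=W(M)$ and $|N'|\le|M|$. Then
\[
|M|^2=\psi(W(N'))=M'\cdot N'\le|M'|\,|N'|\le|M'|\,|M| .
\]
By symmetry $|M|=|M'|$. Equality holds throughout, so $N'=M'$, which proves the claim.

Lemma \ref{lem:shift} now gives (1), and allows us to append the indicators of the colors. Apply the lemma to the enlarged weight, with $\psi\circ W$ the indicator of $c$. Its hypothesis holds by (1). The length is constant on $c$, so the term $M_e\log(4l_e)$ in \eqref{eq:bil} is a multiple of a component of the weight. This proves (2).

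The nonnegative flows of total mass two supported in $c$ are the flows $e+\bar e$ with $e\in c$. If $l$ is the length of the segments in $c$, then
\[
C_{e+\bar e}=-\frac{\sigma_e}{4\pi^2}\iint\frac{\cosh\big(\nu_e(\theta-\theta')\big)}{\cosh^2\frac12(\theta-\theta')}\,e^{-\kappa l(\cosh\theta+\cosh\theta')}\,d\theta\,d\theta' .
\]
The coefficient of $\kappa^{-1-p}$ in $\widehat C_{e+\bar e}$ is $\sigma_e$ times a polynomial in $\nu_e^2$ of degree exactly $p$, whose coefficients depend only on $l$. So \eqref{eq:aud} gives the equality of all moments of the two measures, and (3) follows.
\end{proof}

\section{Determination of the positions and fluxes}

We now prove Theorem \ref{thm:inverse}.

\subsection{Distances and finiteness}
Part (1) is Proposition \ref{prop:refine}(1) for the length weight. It leaves finitely many ways to assign distances to the pairs of solenoids, hence finitely many $S'$ up to isometry.

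Fix one of them. By Proposition \ref{prop:refine}(3), every $|\alpha_i'-\alpha_j'|$ is one of the numbers $\nu_e$. So $\aalpha'$ lies on one of finitely many lines parallel to $(1,\dots,1)$. Among the flows whose total mass in each length color equals that of $N\equiv1$, the flow $N\equiv1$ is the only one of least norm. Therefore $e^{q(1)}=e^{q'(1)}$. By Proposition \ref{prop:gauss}, this fixes $\prod_j\sin\pi\alpha_j'$. The logarithm of that product is strictly concave, so each line contains at most two solutions. This proves (2).

\subsection{Uniqueness under condition (B)}
Put $x_j=\alpha_j-\frac12$. For $e=s_is_j$,
\[
\nu_e=|x_i-x_j|,\qquad 2\sigma_e=\cos\pi(x_i-x_j)+\cos\pi(x_i+x_j).
\]
Since $|x_i+x_j|<1$, the pair $(\sigma_e,\nu_e)$ determines the product $x_ix_j$ and the unordered pair $\{x_i^2,x_j^2\}$.

Under (B), the measure in Proposition \ref{prop:refine}(3) for a given length has one atom for each segment of that length. The set $S'$ has equally many such segments. So there is a bijection between the segments of $S$ and $S'$ that preserves $l_e$, $\sigma_e$ and $\nu_e$. In particular the numbers $x_j^2$ and $x_j'^2$ agree with multiplicities, since each appears in $n-1$ segments.

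The $x_j^2$ are distinct by (B). Label $S'$ so that $x_j'^2=x_j^2$. The bijection must then send $s_is_j$ to $s_i's_j'$. Hence $|s_i-s_j|=|s_i'-s_j'|$ and $x_ix_j=x_i'x_j'$ for all $i,j$. So $S$ and $S'$ are congruent and $x'=\pm x$, which is the required equivalence.

\subsection{Uniqueness under condition (A)}
Put $\cos(e,f)=-\tanh\Lambda(e,f)$. This is the cosine of $\angle(e,f)$ when $e\ne f$ have a common endpoint, and zero otherwise. Call a segment $f$ of $S$ \emph{isolated} if no other segment of $S$ has its color. By Proposition \ref{prop:refine}, it then has exactly one partner of that color in $S'$, and we may append $\cos(\cdot,f)$ to the weight, using the partner in $S'$. Partners remain partners as the weight is enlarged. We start from the length weight.

\emph{Step 1: a common triangle.} The segment $s_1s_2$ is isolated. Move $S'$ so that its partner is also $s_1s_2$, and append $\cos(\cdot,s_1s_2)$. After exchanging $s_1$ and $s_2$ if necessary, $s_2s_3$ is not perpendicular to $s_1s_2$.

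A segment of $S$ with the color of $s_2s_3$ joins $s_1$ or $s_2$ to a solenoid $s$, and the triangle $s_1s_2s$ is congruent to $s_1s_2s_3$. By (A), $s=s_3$ and the segment is $s_2s_3$. So $s_2s_3$ is isolated. Applying one of the four isometries that preserve $s_1s_2$, we may assume that its partner is also $s_2s_3$. Thus $s_1,s_2,s_3\in S'$. Append $\cos(\cdot,s_2s_3)$.

The segment $s_1s_3$ now belongs to both configurations and has the same color in both. If it is not perpendicular to $s_1s_2$, it is isolated by the argument just given. Otherwise it is not perpendicular to $s_2s_3$. A segment of $S$ of its color then joins $s_2$ or $s_3$ to a solenoid $s$ for which $s_2s_3s$ is congruent to $s_1s_2s_3$. One of $|s-s_2|$, $|s-s_3|$ equals $|s_1-s_2|$. This forces $s=s_1$, and the segment is $s_1s_3$. So $s_1s_3$ is isolated in either case, and we append $\cos(\cdot,s_1s_3)$.

\emph{Step 2: the other solenoids.} Call a segment a \emph{spoke} if exactly one of its endpoints lies in $\{s_1,s_2,s_3\}$. Apart from the three sides, the spokes are the only segments whose three cosines are not all zero.

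For a spoke at a given vertex, the cosines with the two sides at that vertex determine its direction. Suppose that a spoke at $s_1$ and a spoke at $s_2$ have the same three cosines. Then the first is perpendicular to $s_1s_3$ and the second to $s_2s_3$. Their cosines with $s_1s_2$ have moduli equal to the sines of the angles of the triangle at $s_1$ and $s_2$. These differ, because the three sides have distinct lengths by (A). The same holds for the other pairs of vertices.

So the color of a spoke, in either configuration, determines it as a subset of the plane. By Proposition \ref{prop:refine}(1), $S=S'$, and every spoke is isolated and is its own partner.

\emph{Step 3: the fluxes.} Append the cosines with all spokes. A segment with no endpoint in $\{s_1,s_2,s_3\}$ has $s$ as an endpoint exactly when its cosines with $s_1s$ and $s_2s$ are not both zero. So now every segment is isolated and is its own partner.

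By Proposition \ref{prop:refine}(3), $\sigma_e=\sigma_e'$ and $\nu_e=\nu_e'$ for all $e$. Since $n\ge3$, the numbers $\sigma_e$ determine each $\sin\pi\alpha_j$, and hence each $x_j^2$. The numbers $\nu_e$ then determine all products $x_ix_j$. Thus $x'=\pm x$, and the proof of Theorem \ref{thm:inverse} is complete. \qed

\end{document}
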